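\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}

\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\LL}{\mathcal{L}}

\title{The strong hull property by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz and Gao proved that convex hulls in the symmetric group $\Sym_n$ and the hyperoctahedral group $B_n$ satisfy $|\conv(u,v)|\cdot|\conv(v,w)|\geq|\conv(u,v,w)|$. Their proof constructs and inverts a promotion-like map on linear extensions, once for each family. We give a shorter proof, which covers both families at once and rests on a single telescoping sum.

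We also give a short argument for their theorem on right-angled Coxeter groups, and show that the inequality, which they conjectured for all Coxeter groups, fails in affine type $\widetilde A_3$.
\end{abstract}

\maketitle

\section{Introduction}

In a connected graph with path metric $d$, a vertex $z$ lies \emph{between} $x$ and $y$ if $d(x,z)+d(z,y)=d(x,y)$. A set of vertices is \emph{convex} if it contains every vertex between two of its members, and $\conv(U)$ denotes the smallest convex set containing $U$.

\begin{defin}[Gaetz and Gao \cite{GG}]
A graph has the \emph{strong hull property} if all vertices $u,v,w$ satisfy
\begin{equation}\label{eq:hull}
|\conv(u,v)|\cdot|\conv(v,w)|\geq|\conv(u,v,w)|.
\end{equation}
The weaker \emph{hull property} has $|\conv(u,w)|$ on the right-hand side, and says that $\log|\conv(-,-)|$ is a metric.
\end{defin}

\subsection{Main results}
Let $\cay(W)$ be the graph on a Coxeter group $W$ in which $w$ is joined to $ws$ for each simple reflection $s$.

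\begin{conj}[Gaetz and Gao \cite{GG}]\label{conj:hull}
Inequality \eqref{eq:hull} holds in $\cay(W)$ for every Coxeter group $W$.
\end{conj}

\begin{ex}
In $\Sym_n$, take $v=\id$ and let $w$ be the reverse of $u$. The two factors in \eqref{eq:hull} then count the linear extensions of a two-dimensional poset $P$ and of its complement $\overline P$, and \eqref{eq:hull} becomes Sidorenko's inequality $e(P)e(\overline P)\geq n!$.
\end{ex}

Sidorenko \cite{Sid} used network flows to prove, more generally, that $e(R)\leq e(P)e(Q)$ whenever the incomparability graphs of $P$ and $Q$ cover that of $R$. This contains \eqref{eq:hull} for $\Sym_n$. His two-dimensional inequality also has a geometric proof by Bollob\'as--Brightwell--Sidorenko \cite{BBS} and an injective proof by Chan--Pak--Panova \cite{CPP}. Its analogue for all finite Coxeter groups, a special case of Conjecture~\ref{conj:hull}, was recently obtained in \cite{GG26}.

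Our purpose is to give a simple proof of the main theorem of \cite{GG}.

\begin{theorem}[Gaetz and Gao \cite{GG}]\label{thm:AB}
The graphs $\cay(\Sym_n)$ and $\cay(B_n)$ have the strong hull property.
\end{theorem}

The only earlier proof that we know for $B_n$ is the one in \cite{GG}. It defines a recursive insertion map, inverts its steps along promotion chains, and then repeats the construction for signed posets, where two labels slide at the same time. The proof below needs no insertion map, promotion, or flow theorem, and there is no separate argument for $\Sym_n$. We add up the increments of a function along all linear extensions, and observe that the increments between incomparable neighbors cancel in pairs. This gives Lemma~\ref{lem:weights}, and two applications of that lemma give the theorem. The argument is a count, so unlike \cite{GG} it does not exhibit an injection.

Several of the ingredients have precedents for ordinary posets. Theorem~\ref{thm:cover} is the signed form of Sidorenko's covering theorem, and the cancellation just described is the conservation law for his flow, summed against a potential. That potential comes from Stanley's transfer map \cite{Stanley}. Lemma~\ref{lem:weights} is a signed and weighted form of the antichain inequality of Edelman--Hibi--Stanley \cite{EHS} and Stachowiak \cite{Stach}. The induction on an extreme letter is also used in \cite{GG}, and applying one inequality to each factor in turn follows the pattern of Meyer's proof \cite{Meyer} of Saint-Raymond's inequality. None of these results is assumed here.

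We also reprove the second theorem of \cite{GG}. Here we keep their injection, but justify it by cancelling letters in a word rather than through the structure of centralizers.

\begin{theorem}[Gaetz and Gao \cite{GG}]\label{thm:RA}
If $W$ is right-angled, then $\cay(W)$ has the strong hull property.
\end{theorem}

Liu \cite{Liu} proved Conjecture~\ref{conj:hull} for the irreducible affine groups of rank three. The following observation, which we have not seen in the literature, shows that no proof can cover all Coxeter groups.

\begin{theorem}\label{thm:affine}
If $W$ has affine type $\widetilde A_3$, then $\cay(W)$ does not have the hull property. In particular, Conjecture~\ref{conj:hull} is false.
\end{theorem}

\subsection{Outline}
Section~\ref{sec:background} recalls how convexity is described by half-spaces. Section~\ref{sec:AB} proves Theorem~\ref{thm:AB}. Sections~\ref{sec:RA} and~\ref{sec:affine}, which are independent of Section~\ref{sec:AB}, prove Theorems~\ref{thm:RA} and~\ref{thm:affine}.

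\section{Background on Coxeter groups}\label{sec:background}

Everything in this section is standard; see \cite[Chapters 1 and 8]{BB}.

\subsection{Half-spaces and convexity}
Let $W$ be a Coxeter group with length function $\ell$, and let $T_L(w)$ be the set of reflections $t$ with $\ell(tw)<\ell(w)$. Each reflection $t$ divides $W$ into two \emph{half-spaces}, namely $\{w\mid t\in T_L(w)\}$ and its complement. The distance in $\cay(W)$ counts the reflections that separate two elements:
\begin{equation}\label{eq:distance}
d(x,y)=\ell(x^{-1}y)=|T_L(x)\mathbin{\triangle}T_L(y)|.
\end{equation}

\begin{prop}\label{prop:half}
Half-spaces are convex, and $\conv(x,y)$ is the intersection of the half-spaces containing both $x$ and $y$.
\end{prop}

\begin{proof}
By \eqref{eq:distance}, $d(x,z)+d(z,y)-d(x,y)$ is twice the number of half-spaces that contain $x$ and $y$ but not $z$. So $z$ is between $x$ and $y$ exactly when there is no such half-space. Both claims follow.
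\end{proof}

\subsection{Signed permutations}
Let $X$ be a finite set of nonzero integers with $X=-X$. A \emph{symmetric word} on $X$ is a listing of the elements of $X$ that is unchanged when it is reversed and negated. If the letter $b$ stands immediately before $a$ in such a word, then $-a$ stands immediately before $-b$. To \emph{flip} $b$ and $a$ is to interchange them and also to interchange $-a$ and $-b$; this is a single interchange when $b=-a$. The result is a symmetric word in which no other pair of letters has changed order.

We identify $w\in B_n$ with the symmetric word $w(-n)\cdots w(-1)w(1)\cdots w(n)$. The edges of $\cay(B_n)$ are then the flips, and the half-spaces are the sets
\[
\{x\in B_n\mid a\text{ precedes }b\text{ in }x\},\qquad a\neq b.
\]

The group $\Sym_n$ is a standard parabolic subgroup of $B_n$, so reduced words for its elements use only its own generators. Hence all shortest paths between elements of $\Sym_n$ stay in $\Sym_n$, and a subset of $\Sym_n$ has the same convex hull in $\cay(\Sym_n)$ as in $\cay(B_n)$. It therefore suffices to prove Theorem~\ref{thm:AB} for $B_n$.

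\section{The symmetric and hyperoctahedral groups}\label{sec:AB}

\subsection{Type $B$ posets}
We use the terminology of \cite{GG}; the underlying idea goes back to Reiner \cite{Reiner}.

\begin{defin}
A \emph{type $B$ poset} is a partial order $P$ on $X$ in which $a<_Pb$ implies $-b<_P-a$. Let $\LL(P)$ be the set of symmetric words on $X$ in which $a$ precedes $b$ whenever $a<_Pb$, and let $e(P)=|\LL(P)|$. We write $P-a$ for the restriction of $P$ to $X\setminus\{a,-a\}$.
\end{defin}

\begin{lemma}\label{lem:extend}
Every $y\in\LL(P-a)$ is obtained from some word in $\LL(P)$ by deleting $a$ and $-a$.
\end{lemma}

\begin{proof}
The statement is symmetric in $a$ and $-a$, so assume $-a\not<_Pa$. Insert $a$ just after the last letter $b$ of $y$ with $b<_Pa$, or at the front if there is none. Insert $-a$ in the mirror-image gap, putting $a$ first if the two gaps coincide. By transitivity, $a$ precedes all letters of $y$ that are greater than it in $P$. So the relations between $a$ and the letters of $y$ are respected, and by symmetry so are those for $-a$. Finally, if $a<_P-a$ and $b$ exists, then $b<_Pa<_P-a<_P-b$. Thus $b$ is in the left half of $y$, and $a$ precedes $-a$.
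\end{proof}

\subsection{A telescoping sum}
Given $g:X\to\R_{\geq0}$, the \emph{weight} of a subset of $X$ is the sum of $g$ over it.

\begin{lemma}\label{lem:weights}
If every chain of a type $B$ poset $P$ has weight at most $m$, then
\[
\sum_{a\in X}g(a)\,e(P-a)\leq m\,e(P).
\]
\end{lemma}

\begin{proof}
Let $h(a)$ be the largest weight of a chain with top element $a$. For $x\in\LL(P)$ and $a\in X$, let $b$ be the letter immediately before $a$ in $x$, and put
\[
\delta(x,a)=h(a)-h(b),
\]
with $\delta(x,a)=h(a)$ if $a$ is the first letter. For fixed $x$ these numbers telescope to the value of $h$ at the last letter, which is at most $m$.

Say that $a$ is \emph{blocked} in $x$ if it is the first letter or if $b<_Pa$. In that case $\delta(x,a)\geq g(a)$. Otherwise $a$ and $b$ are incomparable, and flipping them gives a word $x'\in\LL(P)$ with $\delta(x',b)=-\delta(x,a)$. The map $(x,a)\mapsto(x',b)$ is an involution on the unblocked pairs, so their contributions cancel. Therefore
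\[
m\,e(P)\geq\sum_{x\in\LL(P)}\sum_{a\in X}\delta(x,a)\geq\sum_{a\in X}g(a)\cdot\bigl|\{x\in\LL(P)\mid a\text{ is blocked in }x\}\bigr|.
\]

It remains to see that $a$ is blocked in at least $e(P-a)$ words. Extend each $y\in\LL(P-a)$ to a word in $\LL(P)$, as in Lemma~\ref{lem:extend}, choosing one with $a$ as far left as possible. Then $a$ is blocked, since otherwise a flip would move it further left without changing $y$.
\end{proof}

\begin{ex}
Write $\bar a$ for $-a$, and let $P$ be the poset on $\{\pm1,\pm2\}$ whose only relation is $\bar1<1$. Here is $\LL(P)$, with the blocked letters underlined:
\[
\underline{2}\,\bar1\,\underline{1}\,\bar2,\qquad
\underline{\bar2}\,\bar1\,\underline{1}\,2,\qquad
\underline{\bar1}\,2\,\bar2\,1,\qquad
\underline{\bar1}\,\bar2\,2\,1.
\]
Each of $\pm1$ is blocked $e(P-1)=2$ times, and each of $\pm2$ is blocked $e(P-2)=1$ time.
\end{ex}

\subsection{The product inequality}

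\begin{theorem}\label{thm:cover}
Let $P,Q,R$ be type $B$ posets on $X$. Suppose that any two elements comparable in both $P$ and $Q$ are comparable in $R$. Then $e(R)\leq e(P)e(Q)$.
\end{theorem}

\begin{proof}
We induct on $|X|$; when $X$ is empty both sides equal $1$. Let $A$ be the set of minimal elements of $R$. Every word in $\LL(R)$ has the form $a\,y\,(-a)$ with $a\in A$ and $y\in\LL(R-a)$. The hypothesis passes to restrictions, so
\begin{equation}\label{eq:induct}
e(R)\leq\sum_{a\in A}e(R-a)\leq\sum_{a\in A}e(P-a)\,e(Q-a).
\end{equation}

Let $C$ be a chain of $P$. The elements of $C\cap A$ are pairwise comparable in $P$ and incomparable in $R$, so no chain of $Q$ contains two of them. Lemma~\ref{lem:weights}, applied to $Q$ and the indicator function of $C\cap A$ with $m=1$, gives
\[
\sum_{a\in C\cap A}e(Q-a)\leq e(Q).
\]
In other words, if $g(a)=e(Q-a)$ on $A$ and $g(a)=0$ elsewhere, then every chain of $P$ has weight at most $e(Q)$. Lemma~\ref{lem:weights}, applied to $P$ and this $g$, bounds the last sum in \eqref{eq:induct} by $e(P)e(Q)$.
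\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AB}]
For nonempty $U\subseteq B_n$, let $P_U$ be the type $B$ poset in which $a<b$ when $a$ precedes $b$ in every word of $U$. Then $\LL(P_U)$ is the intersection of the half-spaces containing $U$. By Proposition~\ref{prop:half} it contains $\conv(U)$, with equality when $|U|\leq2$.

If two letters are comparable in both $P_{\{u,v\}}$ and $P_{\{v,w\}}$, then $u$ and $w$ both order them as $v$ does, so they are comparable in $P_{\{u,v,w\}}$. Theorem~\ref{thm:cover} now gives
\[
|\conv(u,v,w)|\leq e(P_{\{u,v,w\}})\leq e(P_{\{u,v\}})\,e(P_{\{v,w\}})=|\conv(u,v)|\cdot|\conv(v,w)|.
\]
This proves the theorem for $B_n$, and hence for its convex subgroup $\Sym_n$.
\end{proof}

\section{Right-angled Coxeter groups}\label{sec:RA}

In this section $W$ is \emph{right-angled}: any two simple reflections either commute or have a product of infinite order. We use Tits' word property \cite[Theorem~3.3.1]{BB}, which says that in any Coxeter group a word can be made reduced by braid moves and deletions of factors $ss$. For our $W$, a braid move just swaps two adjacent commuting letters. The next lemma is the well-known existence of medians in $\cay(W)$.

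\begin{lemma}\label{lem:median}
For all $x,y\in W$ there is $p\in\conv(\id,y)$ with $T_L(p)=T_L(x)\cap T_L(y)$.
\end{lemma}

\begin{proof}
Choose length-additive factorizations $x=px'$ and $y=py'$ with $p$ as long as possible, and concatenate reduced words for $(x')^{-1}$ and $y'$. If the result is not reduced, then swaps of commuting letters bring two copies of some $s$ together, so $s$ commutes with all letters originally between them. The two copies cannot lie in the same reduced word. Moving each to the junction shows that $x'$ and $y'$ both have reduced words starting with $s$, contrary to the choice of $p$.

So the concatenation is reduced, which means that $p$ is between $x$ and $y$. It is also between $\id$ and $x$, and between $\id$ and $y$. By Proposition~\ref{prop:half}, the first of these facts gives $T_L(p)\supseteq T_L(x)\cap T_L(y)$, and the other two give the reverse inclusion.
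\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RA}]
After a left translation we may assume $v=\id$. Let $x\in\conv(u,\id,w)$. Since half-spaces are convex, $T_L(x)\subseteq T_L(u)\cup T_L(w)$. Lemma~\ref{lem:median} therefore gives $p\in\conv(u,\id)$ and $q\in\conv(\id,w)$ with $T_L(x)=T_L(p)\cup T_L(q)$. By \eqref{eq:distance}, the pair $(p,q)$ determines $x$.
\end{proof}

\section{An affine counterexample}\label{sec:affine}

Realize the root system $A_3\cong D_3$ as the vectors $\pm e_i\pm e_j$ in $\R^3$, where $i<j$. The hyperplanes $\langle\alpha,\xi\rangle=k$, for roots $\alpha$ and integers $k$, cut $\R^3$ into congruent bounded \emph{alcoves}. These correspond to the elements of the Coxeter group of type $\widetilde A_3$, and a half-space consists of the alcoves on one side of one hyperplane \cite[Chapter~4]{Hum}. Translations by $2\Z^3$ permute the alcoves.

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
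Fix an alcove $v$ with the origin in its closure, so that $|\langle\alpha,\xi\rangle|<1$ for all $\xi\in v$ and all roots $\alpha$. For a positive integer $N$, let
\[
u=v+(2N,0,0),\qquad w=v+(0,4N,0).
\]
The inequalities $|\xi_2\pm\xi_3|<1$ and $|\xi_1+\xi_2|<2N+1$ hold on $u$ and $v$, and hence on every alcove of $\conv(u,v)$. They define a region of volume $O(N)$, so $|\conv(u,v)|=O(N)$. In the same way, the inequalities $|\xi_1\pm\xi_3|<1$ and $|\xi_1+\xi_2|<4N+1$ give $|\conv(v,w)|=O(N)$.

On the other hand, the values of any root $\alpha$ at $(2N,0,0)$ and $(0,4N,0)$ differ by at least $2N$. Suppose that $\lambda\in2\Z^3$ is within $N/2$ of the midpoint $(N,2N,0)$ in each coordinate. Then $\langle\alpha,\lambda\rangle$ lies weakly between these two values for every $\alpha$, so $v+\lambda\in\conv(u,w)$ by Proposition~\ref{prop:half}. Thus $|\conv(u,w)|\geq\lfloor N/2\rfloor^3$, which exceeds $|\conv(u,v)|\cdot|\conv(v,w)|=O(N^2)$ for large $N$.
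\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BBS}
B.~Bollob\'as, G.~Brightwell, and A.~Sidorenko, Geometrical techniques for estimating numbers of linear extensions, \emph{European J. Combin.} 20 (1999), 329--335.

\bibitem{CPP}
S.~H. Chan, I.~Pak, and G.~Panova, Effective poset inequalities, \emph{SIAM J. Discrete Math.} 37 (2023); arXiv:2205.02798.

\bibitem{EHS}
P.~Edelman, T.~Hibi, and R.~P. Stanley, A recurrence for linear extensions, \emph{Order} 6 (1989), 15--18.

\bibitem{GG}
C.~Gaetz and Y.~Gao, The hull metric on Coxeter groups, \emph{Comb. Theory} 2 (2022); arXiv:2012.06841.

\bibitem{GG26}
C.~Gaetz and Y.~Gao, Separable elements and Bruhat orders, arXiv:2610.22857.

\bibitem{Hum}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

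\bibitem{Liu}
Z.~Liu, The strong hull property for affine irreducible Coxeter groups of rank 3, arXiv:2505.15871.

\bibitem{Meyer}
M.~Meyer, Une caract\'erisation volumique de certains espaces norm\'es de dimension finie, \emph{Israel J. Math.} 55 (1986), 317--326.

\bibitem{Reiner}
V.~Reiner, Signed posets, \emph{J. Combin. Theory Ser. A} 62 (1993), 324--360.

\bibitem{Sid}
A.~Sidorenko, Inequalities for the number of linear extensions, \emph{Order} 8 (1991), 331--340.

\bibitem{Stach}
G.~Stachowiak, A relation between the comparability graph and the number of linear extensions, \emph{Order} 6 (1989), 241--244.

\bibitem{Stanley}
R.~P. Stanley, Two poset polytopes, \emph{Discrete Comput. Geom.} 1 (1986), 9--23.

\end{thebibliography}

\end{document}
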